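\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tod}{\overset{d}{\to}}
\newcommand{\topr}{\overset{p}{\to}}

\begin{document}

\title{Necessary and Sufficient Conditions for\\ Permutation Testing of Autocorrelation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

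\begin{abstract}
The studentized permutation test of Romano and Tirlea for zero first-order autocorrelation is exact for i.i.d.\ data. They proved it asymptotically valid for stationary sequences with $8+4\delta$ moments, mixing coefficients with $\sum_k\alpha_X(k)^{\delta/(2+\delta)}<\infty$, and a bandwidth that diverges more slowly than $\sqrt n$. We prove their theorem with $4+2\delta$ moments, and we find the necessary and sufficient conditions on the mixing rate and the bandwidth. The critical rate is $\alpha_X(k)^{\delta/(2+\delta)}=O(1/k)$. With bandwidth $\sqrt n$ the test is valid up to and including this rate, for every $\delta>0$, although the long-run variance may be infinite there. Beyond this rate, no test that detects autocorrelations of order $n^{-1/2}$ is valid. We also show that the permutation distribution converges almost surely to the standard Gaussian for every stationary ergodic sequence with finite variance, and that four moments suffice for $m$-dependent sequences while fewer do not.
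\end{abstract}

\section{Introduction}

This paper determines when a permutation test can be used as a test of zero autocorrelation. Let $\{X_i,\,i\in\zz\}$ be strictly stationary, with mean $\mu$, variance $\sigma^2\in(0,\infty)$ and first-order autocorrelation $\rho$. We observe $X_1,\dots,X_n$ and wish to test
\[
H:\rho=0 .
\]
Shuffling the observations gives an exact test of independence. However, $H$ also contains dependent sequences, and for these a permutation test based on the sample autocorrelation can reject far too often. \citet{rt} showed that studentization corrects this in large samples.

We first recall their procedure. Let $Y_i=(X_i-\bar X_n)(X_{i+1}-\bar X_n)$ for $i<n$ and $Z_i=(X_i-\bar X_n)^2$ for $i\le n$, with averages $\bar Y_n$ and $\bar Z_n$. The sample variance is $\hat\sigma_n^2=\bar Z_n$, and the sample autocorrelation is $\hat\rho_n=\bar Y_n/\bar Z_n$. For a positive integer $b_n$, the bandwidth, put
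\begin{equation}\label{est}
\hat W_i=(Y_i-\bar Y_n)1\{i<n\}-\hat\rho_n(Z_i-\bar Z_n),\qquad
\hat\Gamma_n=\frac1{n\hat\sigma_n^4}\sum_{|i-j|\le b_n}\hat W_i\hat W_j ,
\end{equation}
where $i$ and $j$ range over $[n]=\{1,\dots,n\}$.\footnote{In the notation of \citet{rt}, $\hat\Gamma_n=\hat\sigma_n^{-4}(\hat T_n^2-2\hat\rho_n\hat\nu_n+\hat\rho_n^2\hat K_n^2)$. Their formula for lag $1$ omits the factor $2$, which is present in their limiting variance and in their formula for lag $k$.} Since $\hat\Gamma_n$ can be negative, we set $\hat\gamma_n^2=\max(\hat\Gamma_n,1/n)$. The test statistic and its permutation distribution are
\[
T_n=\frac{\sqrt n\,\hat\rho_n}{\hat\gamma_n},\qquad
\hat R_n(t)=\frac1{n!}\sum_{\pi\in S_n}1\{T_n(X_{\pi(1)},\dots,X_{\pi(n)})\le t\},
\]
with $T_n=0$ if $\hat\sigma_n=0$. Fix $\alpha\in(0,1/2)$. The test $\phi_n$ rejects when $T_n$ exceeds the $1-\alpha$ quantile of $\hat R_n$, and it randomizes in case of equality so as to be exact for i.i.d.\ data.

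Let $\alpha_X(k)$ be the supremum of $|\pp(F\cap G)-\pp(F)\pp(G)|$ over $F\in\sigma(X_i:i\le0)$ and $G\in\sigma(X_i:i\ge k)$. The main theorem of \citet[Theorem 3.3]{rt} assumes that certain long-run variances are positive and that, for some $\delta>0$,
\begin{equation}\label{old}
\ee|X_0|^{8+4\delta}<\infty,\qquad \sum_{k\ge1}\alpha_X(k)^{\frac{\delta}{2+\delta}}<\infty,\qquad b_n\to\infty,\quad b_n=o(\sqrt n).
\end{equation}
It concludes that
\begin{equation}\label{concl}
\frac{\sqrt n(\hat\rho_n-\rho)}{\hat\gamma_n}\tod N(0,1)
\qquad\text{and}\qquad
\sup_{t\in\rr}|\hat R_n(t)-\Phi(t)|\to0,
\end{equation}
the latter in probability. Hence $\ee\phi_n\to\alpha$ under $H$.

Several lines of earlier work bear on this result. The permutation law of the unstudentized serial correlation was studied by \citet{ww} and \citet{noether}. Studentized permutation tests were developed by \citet{neuhaus}, \citet{janssen} and \citet{chung}. \citet{rt2} extend their method to regression, again with the conditions (\ref{old}), and \citet{bk} consider other groups of transformations. On the sampling side, \citet{thombs} give limit theory for the autocorrelations of mixing sequences. The central limit theorem of \citet{ibragimov} was sharpened by \citet{dmr} and by \citet{mp}. The latter theorem reaches the critical rate considered here, with a normalization that depends on the unknown law, and \citet{bradley} gives counterexamples for slower rates. \citet{djd} prove consistency of kernel variance estimators under low moments with $b_n=o(n)$, for mixing strictly faster than the critical rate and for kernels that exclude the rectangular one in (\ref{est}). See also \citet{liuwu} for functions of i.i.d.\ sequences and \citet{ac} for Markov chains. For the rectangular kernel and summands with six moments, \citet{jirak} shows that the error of the normal approximation is governed by the truncation bias.

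Our aim is to replace (\ref{old}) by conditions that cannot be weakened. Consider the nondegenerate sequences with $\ee|X_0|^{4+2\delta}<\infty$ and $\alpha_X(k)\le a(k)$, and let
\[
q_n=\big\lceil n^{\delta/(2+2\delta)}\big\rceil .
\]
We prove that (\ref{concl}) holds for all of them \emph{if and only if}
\begin{gather}
\sup_k k^{1+2/\delta}a(k)<\infty, \tag{A}\label{A}\\
b_n\to\infty,\qquad b_n=o(n),\qquad \sup_n\sum_{b_n\le k<q_n}k^{2/\delta}a(k)<\infty. \tag{B}\label{B}
\end{gather}
The choice $b_n=\lceil\sqrt n\,\rceil$ always satisfies (\ref{B}). When (\ref{A}) fails, every test with power at the scale $n^{-1/2}$ is invalid, whether or not it is based on permutations.

Section \ref{sec.perm} treats the permutation distribution, for which no mixing is needed. Section \ref{sec.mdep} covers $m$-dependent and martingale difference sequences. Section \ref{sec.alpha} contains the main result, Theorem \ref{main}, and Section \ref{sec.nec} gives the counterexamples behind its necessity part. All proofs are in the supplement that follows the references.

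Throughout, we write
\begin{gather*}
W_i=(X_i-\mu)(X_{i+1}-\mu)-\rho(X_i-\mu)^2,\\
c_k=\ee[W_0W_k],\qquad \Gamma(m)=\sigma^{-4}\sum_{|k|\le m}c_k .
\end{gather*}
The $W_i$ are centered. Under (\ref{old}), $\Gamma(\infty)$ is the asymptotic variance $\gamma_1^2$ of \citet{rt}.

\section{Permutation distribution for ergodic sequences}\label{sec.perm}

The permutation distribution depends on the data only through the unordered standardized observations. We therefore begin with a statement about deterministic numbers. The proof reveals the permuted values one at a time, which makes the serial products martingale differences up to a small correction.

\begin{thm}\label{array}
Let $x_{n,1},\dots,x_{n,n}$ be real numbers with $\sum_ix_{n,i}=0$, $\sum_ix_{n,i}^2=n$, and
\begin{equation}\label{ui}
\lim_{K\to\infty}\limsup_{n\to\infty}\frac1n\sum_{i=1}^nx_{n,i}^21\{|x_{n,i}|>K\}=0 .
\end{equation}
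Let $b_n=o(n)$, and let $\Pi_n$ be uniform on $S_n$. Then the statistics computed from $x_{n,\Pi_n(1)},\dots,x_{n,\Pi_n(n)}$ satisfy $\sqrt n\hat\rho_n\tod N(0,1)$ and $\hat\Gamma_n\topr1$.
\end{thm}

The ergodic theorem supplies (\ref{ui}) along almost every sample path.

\begin{thm}\label{ergodic}
Let $\{X_i\}$ be stationary and ergodic with $0<\sigma^2<\infty$, and let $b_n=o(n)$. Then $\sup_t|\hat R_n(t)-\Phi(t)|\to0$ almost surely.
\end{thm}

\begin{rem}
The second half of (\ref{concl}) thus needs only the moments required to define $\rho$. The critical value of $\phi_n$ tends to the Gaussian quantile $z_{1-\alpha}$, so the validity of the test depends only on the sampling distribution of $T_n$.
\end{rem}

\section{Validity for $m$-dependent and martingale difference sequences}\label{sec.mdep}

Both classes are covered by a projective condition of the type introduced by \citet{dr}. Let $\cF_i=\sigma(X_j:j\le i+1)$ and $\theta_k=\ee|W_0\,\ee(W_k\mid\cF_0)|$.

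\begin{thm}\label{proj}
Let $\{X_i\}$ be stationary and ergodic, with $0<\sigma^2<\infty$ and $\bar X_n-\mu=O_p(n^{-1/2})$. Suppose that $\sum_{k\ge0}\theta_k<\infty$ and $\Gamma(\infty)>0$. If $b_n\to\infty$ and $b_n=o(n)$, then (\ref{concl}) holds, with almost sure convergence of $\hat R_n$.
\end{thm}

\begin{example}(\emph{$m$-dependence}) Here $\theta_k=0$ for $k\ge m+2$, so it is enough that $\ee X_0^4<\infty$ and $\Gamma(\infty)>0$. Theorem 2.4 of \citet{rt} requires eight moments. Theorem \ref{impossible}(ii) below shows that four cannot be lowered.
\end{example}

\begin{example}(\emph{Martingale differences}) Let $\{X_i-\mu\}$ be a stationary ergodic martingale difference sequence with finite variance. Then $\rho=0$ and $\theta_k=0$ for $k\ge1$. The test is therefore asymptotically valid whenever $0<\ee[(X_0-\mu)^2(X_1-\mu)^2]<\infty$, with no mixing assumption.
\end{example}

\section{Validity for $\alpha$-mixing sequences}\label{sec.alpha}

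Fix $\delta>0$ and a positive nonincreasing sequence $a(k)\to0$. Let $\cP(\delta,a)$ be the class of strictly stationary laws with
\begin{equation}\label{class}
\ee|X_0|^{4+2\delta}<\infty,\qquad \alpha_X(k)\le a(k)\ \ (k\ge1),\qquad \liminf_{m\to\infty}\frac1m\var\Big(\sum_{i=1}^mW_i\Big)>0 .
\end{equation}
If $\sum_kc_k$ converges, the last requirement is the usual one, $\Gamma(\infty)>0$. We do not assume convergence. Under (\ref{A}) we know only that $c_k=o(1/k)$, so there may be no long-run variance to estimate. The next result shows that, in a sample of size $n$, only lags up to about $q_n$ affect the statistic.

\begin{thm}\label{sampling}
Suppose that (\ref{A}) holds and $b_n=o(n)$. For every law in $\cP(\delta,a)$ we have $\liminf_m\Gamma(m)>0$,
\[
\frac{\sqrt n(\hat\rho_n-\rho)}{\sqrt{\Gamma(q_n)}}\tod N(0,1),
\qquad\text{and}\qquad
\hat\Gamma_n=(1+o_p(1))\,\Gamma(b_n\wedge q_n)+o_p(\Gamma(q_n)).
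\]
\end{thm}

The Gaussian limit is in substance the theorem of \citet{mp}, applied to $\{W_i\}$. What is new is the matching expansion of $\hat\Gamma_n$. It shows that studentization succeeds when the covariances at lags between $b_n$ and $q_n$ are negligible, and (\ref{B}) guarantees this. We can now state the main result.

\begin{thm}\label{main}
Let $\{b_n\}$ be any sequence of positive integers. The following are equivalent.
\begin{enumerate}
\item[(i)] Conditions (\ref{A}) and (\ref{B}) hold.
\item[(ii)] For every law in $\cP(\delta,a)$,
\[
\frac{\sqrt n(\hat\rho_n-\rho)}{\hat\gamma_n}\tod N(0,1)\qquad\text{and}\qquad\sup_{t\in\rr}|\hat R_n(t)-\Phi(t)|\to0\quad\text{almost surely}.
\]
\item[(iii)] $b_n=o(n)$, and $\ee\phi_n\to\alpha$ for every law in $\cP(\delta,a)$ with $\rho=0$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\sum_k\alpha_X(k)^{\delta/(2+\delta)}<\infty$, then $k\,\alpha_X(k)^{\delta/(2+\delta)}\to0$ by monotonicity, and therefore $\sum_kk^{2/\delta}\alpha_X(k)<\infty$. Take $a(k)=\max(\alpha_X(k),2^{-k})$. Under the mixing condition in (\ref{old}), Theorem \ref{main} then halves the number of moments, admits every $b_n\to\infty$ with $b_n=o(n)$, and gives almost sure convergence of $\hat R_n$.
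\end{rem}

\begin{example}(\emph{Polynomial mixing}) Consider sequences with $p=4+2\delta$ moments and $a(k)=Ck^{-s}$, and bandwidths with $b_n\to\infty$ and $b_n=o(n)$.
\begin{enumerate}
\item[(a)] If $s>p/(p-4)$, the test is valid on the class for every such bandwidth.
\item[(b)] If $s=p/(p-4)$, it is valid on the class if and only if $\liminf_n b_n/n^{(p-4)/(2p-4)}>0$. The bandwidth of order $n^{1/3}$ in the simulations of \citet{rt} qualifies exactly when $p\le8$.
\item[(c)] If $s<p/(p-4)$, it is invalid on the class for every such bandwidth.
\end{enumerate}
\end{example}

\section{Necessity of the conditions}\label{sec.nec}

The dependent counterexamples all come from one construction, a one-dimensional relative of the dead leaves model of stochastic geometry. Take measurable functions on $(0,\infty)$: a length $L(u)\in\{1,2,\dots\}$, an amplitude $A(u)\in[1,\infty)$, and a bias $\vartheta(u)\in[-1,1]$. Consider a Poisson process on $\zz\times(0,\infty)$ with intensity $du/L(u)$ on each line $\{s\}\times(0,\infty)$. The point $(s,u)$ has \emph{rank} $u$ and \emph{covers} the sites $s,\dots,s+L(u)-1$. Each point independently carries a fair sign $\epsilon$ and an independent sign $\zeta$ of mean $\vartheta(u)$. The \emph{owner} of the site $t$ is the point of least rank that covers it. If this is $(s,u)$, with signs $\epsilon$ and $\zeta$, set
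\begin{equation}\label{constr}
X_t=\epsilon\,\zeta^{\,t-s}A(u).
\end{equation}
Along a stretch with a single owner, the product $X_tX_{t+1}$ is constant.

\begin{lem}\label{poisson}
Suppose that $a(1)\le1$, that $L(u)>k$ implies $u<a(k)$ for every $k\ge1$, and that $\int_0^\infty A^2e^{-u}du<\infty$. Then (\ref{constr}) is stationary and centered, and:
\begin{enumerate}
\item[(i)] the rank of the owner of any site is standard exponential;
\item[(ii)] $\alpha_X(k)\le2a(k)$;
\item[(iii)] $\ee[X_0X_1]=\int_0^\infty\vartheta A^2(1-1/L)e^{-\Lambda}du$, where $\Lambda(u)=\int_0^u(1+1/L)\le2u$;
\item[(iv)] if $\ee X_0^4<\infty$, then $\var(\sum_{i=1}^mX_iX_{i+1})\ge2e^{-3}\lfloor m/2\rfloor$.
\end{enumerate}
\end{lem}

An impossibility result must exclude tests that ignore the data. Let $\cD_K$ be the class of stationary, centered, $K$-dependent laws with $1\le|X_0|\le K$. Call a sequence of tests $\psi_n=\psi_n(X_1,\dots,X_n)\in[0,1]$ \emph{root-$n$ consistent} if, for each integer $K\ge1$ and each $\varepsilon>0$, there is $h(K,\varepsilon)<\infty$ such that
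\[
\ee_P\psi_n\ge1-\varepsilon\quad\text{whenever } P\in\cD_K\text{ and }\sqrt n\,\rho(P)\ge h(K,\varepsilon).
\]
This asks for power only against bounded, finitely dependent alternatives.

\begin{lem}\label{rootn}
If $b_n=o(n)$, the permutation test $\phi_n$ is root-$n$ consistent.
\end{lem}

The next theorem uses the idea of \citet{bs} that a mean can be offset by events too rare to be observed. Here the rare events are long runs of alternating signs, placed on infinitely many scales within a single law.

\begin{thm}\label{impossible}
Let $\{\psi_n\}$ be any root-$n$ consistent sequence of tests.
\begin{enumerate}
\item[(i)] If (\ref{A}) fails, some law in $\cP(\delta,a)$ has $\rho=0$ and $\limsup_n\ee\psi_n=1$.
\item[(ii)] For each $p\in(2,4)$, some stationary $1$-dependent law with $\ee|X_0|^p<\infty$ has $\rho=0$ and $\limsup_n\ee\psi_n=1$.
\end{enumerate}
\end{thm}

Finally, each part of (\ref{B}) is needed.

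\begin{thm}\label{band}
\begin{enumerate}
\item[(i)] Suppose that (\ref{A}) holds and $b_n=o(n)$, but (\ref{B}) fails. Then some law in $\cP(\delta,a)$ has $\rho=0$ and $\limsup_n\ee\phi_n>\alpha$.
\item[(ii)] If $b_n/n\not\to0$ and the $X_i$ are independent fair signs, then $T_n$ does not converge in distribution to $N(0,1)$.
\end{enumerate}
\end{thm}

\section{Conclusions}

For each moment order above four, Theorem \ref{main} identifies all the mixing rates and bandwidths for which the conclusions of \citet{rt} hold. With $b_n=\lceil\sqrt n\,\rceil$, a choice that requires no knowledge of $\delta$ or $a$, their test is valid on every class $\cP(\delta,a)$ on which any root-$n$ consistent test is valid. On these classes, exactness for i.i.d.\ data therefore costs nothing in the range of asymptotic validity.

Our results are pointwise in the law and concern the first lag. For bandwidths proportional to $n$, we have shown that the Gaussian limit fails, but we have not determined the limiting level of the test.

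\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}{\Large Supplement: Proofs}\end{center}

\section{Notation and auxiliary results}

We write $b=b_n$, $q=q_n$ and $r=1+2/\delta$, and $C$ denotes a constant that does not depend on $n$. Random vectors $u\in\rr^n$ satisfy the \emph{invariance principle at scale $s_n$} if $t\mapsto s_n^{-1}\sum_{i\le nt}u_i$ converges in law in $D[0,1]$ to standard Brownian motion. We use three published results.

\emph{Covariance inequality} \citep{rio}. Let $Q_\xi(u)=\inf\{t\ge0:\pp(|\xi|>t)\le u\}$. If $\xi,\xi'\in L^2$ are measurable with respect to two $\sigma$-fields whose mixing coefficient is at most $\bar\alpha$, then
\begin{equation}\label{rio}
|\cov(\xi,\xi')|\le4\int_0^{\bar\alpha}Q_\xi Q_{\xi'}\le4\bar\alpha^{1/r}\|\xi\|_{2+\delta}\|\xi'\|_{2+\delta}.
\end{equation}
If $\cG$ is the second $\sigma$-field, taking $\xi'$ to be a sign gives
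\begin{equation}\label{sign}
\ee|\ee(\xi\mid\cG)-\ee\xi|\le4\bar\alpha\|\xi\|_\infty .
\end{equation}

\emph{Martingale invariance principle} \citep[Theorem 3.2]{mcleish}. Let $d_{n,1},\dots,d_{n,N_n}$ be martingale differences with $\ee\max_kd_{n,k}^2\to0$ and $\sum_{k\le N_nt}d_{n,k}^2\topr t$ for each $t\in[0,1]$. Then $t\mapsto\sum_{k\le N_nt}d_{n,k}$ converges in law to standard Brownian motion.

\emph{Projective invariance principle} \citep[Theorem 1]{dr}. Let $\{W_i\}$ be stationary, ergodic, centered, square integrable and adapted to a stationary filtration $\{\cF_i\}$. Suppose that $\sum_{k\ge1}W_0\ee(W_k\mid\cF_0)$ converges in $L^1$ and $v=\sum_{k\in\zz}\ee[W_0W_k]>0$. Then $(W_1,\dots,W_n)$ satisfies the invariance principle at scale $\sqrt{nv}$.

\medskip
For $u,v\in\rr^n$, let
\[
\langle u,v\rangle=\frac1n\sum_{|i-j|\le b}u_iv_j,\qquad |u|_1=\sum_i|u_i|,\qquad \omega(u)=\max_J\Big|\sum_{i\in J}u_i\Big|,
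\]
where $J$ ranges over intervals in $[n]$ with at most $2b+1$ points. Then $\hat\sigma_n^4\hat\Gamma_n=\langle\hat W,\hat W\rangle$. Since $|\langle u,v\rangle|\le|v|_1\omega(u)/n$,
\begin{equation}\label{pert}
|\langle u+v,u+v\rangle-\langle u,u\rangle|\le\frac{|v|_1}{n}\big(2\omega(u)+\omega(v)\big),\qquad \omega(v)\le|v|_1 .
\end{equation}
If $b=o(n)$, the invariance principle at scale $s_n$ implies $\omega(u)=o_p(s_n)$, because Brownian paths are continuous.

Let $W=(W_1,\dots,W_n)$. If $\mu=0$ and $\bar X_n=O_p(n^{-1/2})$, expanding the products gives
\begin{equation}\label{lin}
(n-1)\hat\sigma_n^2(\hat\rho_n-\rho)=\sum_{i=1}^nW_i+O_p(1).
\end{equation}
Also $\hat W_n-W_n=O_p(1)$, since $|\hat\rho_n|\le2$. For $i<n$ we have $\hat W_i=Y_i-\hat\rho_nZ_i$, so on the event $|\bar X_n|\le1$,
\begin{equation}\label{resid}
|\hat W_i-W_i|\le C\big(|\bar X_n|+|\hat\rho_n-\rho|\big)(1+X_i^2+X_{i+1}^2).
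\end{equation}

\begin{lem}\label{plug}
Let $\{X_i\}$ be stationary and ergodic with $\mu=0$, $\sigma=1$ and $\bar X_n=O_p(n^{-1/2})$. Let $b=o(n)$, and suppose that $W$ satisfies the invariance principle at a scale $s_n$ with $\sqrt n=O(s_n)$. Then $n(\hat\rho_n-\rho)/s_n\tod N(0,1)$ and $\hat\sigma_n^4\hat\Gamma_n=\langle W,W\rangle+o_p(s_n^2/n)$.
\end{lem}

\begin{proof}
The first claim follows from (\ref{lin}) and $\hat\sigma_n\to1$. By (\ref{resid}), $v=\hat W-W$ then has $|v|_1=O_p(s_n)$. For any $K$, the sum of $1+X_i^2+X_{i+1}^2$ over at most $2b+1$ indices is at most
\[
(2b+1)(1+2K)+2\sum_{i\le n+1}X_i^21\{X_i^2>K\}.
\]
Letting $n\to\infty$ and then $K\to\infty$ shows that the largest such sum is $o_p(n)$. Hence $\omega(v)=o_p(s_n)$, and (\ref{pert}) gives the second claim.
\end{proof}

\section{Permutation distribution for ergodic sequences}

\begin{proof}[{\sc Proof of Theorem \ref{array}}]
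Let $\xi_i=x_{n,\Pi_n(i)}$ and $U_i=\xi_1+\dots+\xi_i$, so that $Y_i=\xi_i\xi_{i+1}$. For $i<n$, let $m_i=-U_i/(n-i)$. This is the average of $\xi_{i+1},\dots,\xi_n$, and also the conditional mean of each of them given $\Pi_n(1),\dots,\Pi_n(i)$. Hence $\{m_i\}$ is a martingale, and
\[
D_i=Y_i-R_i,\qquad\text{where } R_i=\xi_im_i,
\]
are martingale differences for the filtration $\sigma(\Pi_n(1),\dots,\Pi_n(i+1))$. Put $D_n=0$.

\emph{Step 1: the correction is small.} Direct computation gives
\[
\ee[\xi_1\xi_2]=-\frac1{n-1},\qquad \ee[\xi_1^2\xi_2^2]=\frac{n^2-\sum_ix_{n,i}^4}{n(n-1)},\qquad \ee(\xi_2\xi_3\mid\Pi_n(1))=\frac{2\xi_1^2-n}{(n-1)(n-2)} .
\]
As $\xi_1^2\le n$, the last identity gives $\ee[\xi_1^2\xi_2\xi_3]\le C/n$. Expanding the square of the average $m_i$, we obtain $\ee m_i^2\le1/(n-i)$ and $\ee R_i^2\le C/(n-i)$. Therefore
\begin{equation}\label{Rsmall}
\ee\sum_iR_i^2=O(\log n),\qquad \ee\sum_i|R_i|=O(\sqrt n).
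\end{equation}
Since $2\xi_iU_i=U_i^2-U_{i-1}^2+\xi_i^2$, summation by parts gives, for $k<n$,
\[
-2\sum_{i\le k}R_i=(n-k)m_k^2-\sum_{i<k}\frac{U_i^2}{(n-i)(n-i-1)}+\sum_{i\le k}\frac{\xi_i^2}{n-i}.
\]
The two sums increase with $k$ and have mean $O(\log n)$, because $\ee U_i^2\le n-i$. By Doob's inequality, the maximum of $(n-k)m_k^2$ over $2^j\le n-k<2^{j+1}$ has mean at most $8$. Thus
\begin{equation}\label{Rmax}
\ee\max_k\Big|\sum_{i\le k}R_i\Big|=O(\log n).
\end{equation}

\emph{Step 2: the invariance principle.} The law of $(\xi_1,\xi_2)$ is at most twice the product of its marginals. By (\ref{ui}), the variables $Y_1^2$ are therefore uniformly integrable in $n$, and so $\ee\max_iY_i^2=o(n)$. Also $\max_ix_{n,i}^2=o(n)$, whence $\ee Y_1^2\to1$. For fixed $K$ and $|i-j|\ge2$, comparison with sampling with replacement gives $\cov(Y_i^2\wedge K,Y_j^2\wedge K)=O(K^2/n)$. Chebyshev's inequality and uniform integrability now yield $n^{-1}\sum_{i<nt}Y_i^2\topr t$.

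By (\ref{Rsmall}), we also have $\ee\max_iD_i^2=o(n)$ and $n^{-1}\sum_{i\le nt}D_i^2\topr t$. McLeish's theorem gives the invariance principle for $D$ at scale $\sqrt n$. With (\ref{Rmax}), this proves $\sqrt n\hat\rho_n\tod N(0,1)$.

\emph{Step 3: the variance estimator.} We have
\[
\langle D,D\rangle=\frac1n\sum_jD_j^2+\frac2n\sum_jD_jH_j,\qquad H_j=\sum_{1\vee(j-b)\le i<j}D_i .
\]
The $H_j$ are predictable, and $\max_j|H_j|\le\omega(D)=o_p(\sqrt n)$. For $\varepsilon>0$, the variable $n^{-1}\sum_jD_jH_j1\{|H_j|\le\varepsilon\sqrt n\}$ has second moment at most $C\varepsilon^2$, by orthogonality. Hence $\langle D,D\rangle\topr1$.

Finally, $v=\hat W-D$ has entries $v_i=R_i-\hat\rho_n\xi_i^2$ for $i<n$ and $v_n=-\hat\rho_n(\xi_n^2-1)$. By (\ref{Rsmall}), $|v|_1=O_p(\sqrt n)$. By (\ref{ui}), the $2b+1$ largest of the $x_{n,i}^2$ sum to $o(n)$, so (\ref{Rmax}) gives $\omega(v)=o_p(\sqrt n)$. Now (\ref{pert}) gives $\hat\Gamma_n\topr1$.
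\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{ergodic}}]
The statistic is invariant under increasing affine maps, so let $\mu=0$, $\sigma=1$ and $x_{n,i}=(X_i-\bar X_n)/\hat\sigma_n$. Almost surely $\bar X_n\to0$ and $\hat\sigma_n\to1$. For all large $n$ we then have $|x_{n,i}|\le2|X_i|+1$, so that
\[
x_{n,i}^21\{|x_{n,i}|>3K\}\le9X_i^21\{|X_i|>K\},\qquad K=1,2,\dots.
\]
The ergodic theorem gives (\ref{ui}) almost surely. Apply Theorem \ref{array} to each such path. The convergence is uniform in $t$ because $\Phi$ is continuous.
\end{proof}

\section{Validity for $m$-dependent and martingale difference sequences}

\begin{proof}[{\sc Proof of Theorem \ref{proj}}]
Let $\mu=0$ and $\sigma=1$. By the theorem of Dedecker and Rio, $W$ satisfies the invariance principle at scale $\sqrt{n\Gamma(\infty)}$. By Lemma \ref{plug} and Theorem \ref{ergodic}, it suffices to show that $\langle W,W\rangle\topr\Gamma(\infty)$.

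Fix an integer $p\ge1$ and $\varepsilon>0$, and let $n$ be so large that $b\ge p$. The terms of $\langle W,W\rangle$ with $|i-j|<p$ contribute $\Gamma(p-1)+o_p(1)$, by the ergodic theorem. For the rest we adapt the telescoping argument of \citet{dr}. Let $\chi$ clip its argument to $[-\varepsilon\sqrt n,\varepsilon\sqrt n]$, and for $0\le i<j$ put
\[
H_{j,i}=\chi\Big(\sum_{l=1\vee(j-b)}^{i\wedge(j-p)}W_l\Big),\qquad I_j=\sum_{l=1}^jH_{l,l-1}W_l .
\]
The remaining terms of $\langle W,W\rangle$ sum to $2I_n/n$ on the event $\omega(W)\le\varepsilon\sqrt n$, whose probability tends to $1$.

Let $f(x)=(\varepsilon^2n^2+x^2)^{1/2}$, so that $|f'|\le1$ and $0\le f''\le1/(\varepsilon n)$. By Taylor's formula,
\[
\ee f(I_j)-\ee f(I_{j-1})\le\ee[f'(I_{j-1})H_{j,j-1}W_j]+\varepsilon\theta_0 .
\]
Since $H_{j,0}=0$,
\[
f'(I_{j-1})H_{j,j-1}=\sum_{i=1}^{j-1}\big(f'(I_i)H_{j,i}-f'(I_{i-1})H_{j,i-1}\big).
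\]
The $i$th term is $\cF_i$-measurable and at most $(\varepsilon+1\{j-i\ge p\})|W_i|$ in absolute value. Its product with $W_j$ therefore has mean at most $(\varepsilon+1\{j-i\ge p\})\theta_{j-i}$. Summing over $i$ and $j$,
\[
\frac{\ee|I_n|}{n}\le\frac{\ee f(I_n)}n\le\varepsilon+\varepsilon\sum_{k\ge0}\theta_k+\sum_{k\ge p}\theta_k .
\]
Let $n\to\infty$, and then let $\varepsilon\to0$ and $p\to\infty$.
\end{proof}

\section{Validity for $\alpha$-mixing sequences}

The next proof uses truncation, blocking and the largest-gap bound for fourth moments. These are standard devices for mixing sequences; see \citet{riobook}.

\begin{proof}[{\sc Proof of Theorem \ref{sampling}}]
Let $\mu=0$, $\sigma=1$ and $Q=Q_{W_0}$. We have $W_0\in L^{2+\delta}$, and $\alpha_W(m)\le a(m-1)$ for $m\ge2$. By (\ref{A}), $\alpha_W(m)\le C(m+1)^{-r}$ for all $m\ge0$. Put $\eta(m)=4(\int_0^{\alpha_W(m)}Q^2)^{1/2}$. By H\"older's inequality,
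\begin{equation}\label{eta}
\eta(m)^2\le16\,\alpha_W(m)^{1/r}\Big(\int_0^{\alpha_W(m)}Q^{2+\delta}\Big)^{2/(2+\delta)}=o(1/m).
\end{equation}
Suppose that one of $\xi,\xi'$ is a function of $\{W_i,\,i\le j\}$ and the other of $\{W_i,\,i\ge j+m\}$. Then (\ref{rio}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{coveta}
|\cov(\xi,\xi')|\le
\begin{cases}\eta(m)\|\xi'\|_2&\text{if }Q_\xi\le Q,\\ \eta(m)^2&\text{if }Q_\xi\le Q\text{ and }Q_{\xi'}\le Q.\end{cases}
\end{equation}
In particular $c_m=o(1/m)$, so $m^{-1}\var(\sum_{i\le m}W_i)=\Gamma(m)+o(1)$. Thus $\liminf_m\Gamma(m)>0$, and $s_n=\sqrt{n\Gamma(q)}$ satisfies $\sqrt n=O(s_n)$.

The sequence $\{X_i\}$ is mixing, hence ergodic. The first inequality in (\ref{rio}) and H\"older's inequality give $|\cov(X_0,X_k)|\le Ca(k)^{(1+\delta)/(2+\delta)}\le Ck^{-1-1/\delta}$, so $\bar X_n=O_p(n^{-1/2})$. By Lemma \ref{plug}, it now suffices to prove that $W$ satisfies the invariance principle at scale $s_n$, and that
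\begin{equation}\label{goal}
\langle W,W\rangle=\Gamma(b\wedge q)+o_p(\Gamma(q)).
\end{equation}

\emph{Step 1: truncation.} Let $M=\varepsilon_n\sqrt n/q$, where $\varepsilon_n\to0$ so slowly that
\[
\varepsilon_n^{-1-\delta}\,\ee\big[|W_0|^{2+\delta}1\{|W_0|>M\}\big]\to0 .
\]
Let $g$ clip its argument to $[-M,M]$. The definition of $q$ gives $q^{1+r}\ge n$, $(\sqrt n/q)^{1+\delta}\sim\sqrt n$ and $(\sqrt n/q)^\delta\sim q$. It follows that
\begin{equation}\label{trunc}
\begin{gathered}
qM=o(\sqrt n),\qquad nM\alpha_W(q)=o(\sqrt n),\\
\ee|W_0-g(W_0)|=o(n^{-1/2}),\qquad \|W_0-g(W_0)\|_2=o(q^{-1/2}).
\end{gathered}
\end{equation}
Let $N=\lfloor n/q\rfloor$. Put $V_i=g(W_i)-\ee g(W_0)$ for $i\le Nq$, and $V_i=0$ for $Nq<i\le n$. Then $|V_i|\le2M$, and by (\ref{trunc}),
\begin{equation}\label{WV}
|W-V|_1=o_p(\sqrt n).
\end{equation}
Let $c_m'=\cov(g(W_0),g(W_m))$. By (\ref{coveta}), for $m\ge0$ we have $|c_m'|\le\eta(m)^2$ and $|c_m'-c_m|\le2\eta(m)\|W_0-g(W_0)\|_2$. By (\ref{eta}) and (\ref{trunc}),
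\begin{equation}\label{covs}
\sum_{|m|\le q}|c_m'-c_m|=o(1),\qquad \sum_{q<m<2q}|c_m'|=o(1),\qquad \sum_{m=1}^qm|c_m'|=o(q).
\end{equation}

\emph{Step 2: products of blocks.} Let $I_k=\{(k-1)q+1,\dots,kq\}$ and $\cG_k=\sigma(W_i:i\le kq)$. For deterministic weights $|t_{ij}|\le1$ and $1\le l\le k\le N$, put $\Delta_{l,k}=\sum_{i\in I_l,\,j\in I_k}t_{ij}V_iV_j$. We claim that, for any $h=h_n\ge0$ and $N'\le N$,
\begin{equation}\label{diag}
\sum_{h<k\le N'}(\Delta_{k-h,k}-\ee\Delta_{k-h,k})=o_p(n),\qquad\text{and}\qquad\sum_{h<k\le N}|\ee\Delta_{k-h,k}|=o(n)\ \text{ if }h\ge2 .
\end{equation}

List the elements of $J=I_l\cup I_k$ in increasing order. For $i_1\le i_2\le i_3\le i_4$ in $J$, let $m$ be the largest of the three gaps, measured by position in this list. The corresponding gap in time is at least $m$. A product of $j$ of the $V_i$ has $L^{2+\delta}$ norm at most $CM^{j-1}$. Splitting the product at the largest gap and applying (\ref{rio}),
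\[
|\ee[V_{i_1}V_{i_2}V_{i_3}V_{i_4}]|\le|\ee[V_{i_1}V_{i_2}]|\,|\ee[V_{i_3}V_{i_4}]|+\frac{CM^2}{m+1}.
\]
At most $6q(m+1)^2$ quadruples have a given $m<2q$, and $\sum_{i,j\in J}|\ee[V_iV_j]|\le Cq\log(2q)$. Hence $\ee\Delta_{l,k}^2\le C(q^2\log^2(2q)+q^3M^2)$, and
\begin{equation}\label{fourth}
N\max_{l,k}\ee\Delta_{l,k}^2\le C\big(nq\log^2(2q)+n(qM)^2\big)=o(n^2).
\end{equation}

Next,
\begin{equation}\label{cond}
\ee|\ee(\Delta_{k-h,k}\mid\cG_{k-3})-\ee\Delta_{k-h,k}|\le Cq^2M^2\alpha_W(q).
\end{equation}
For $h\le1$, this is (\ref{sign}) applied to $\Delta_{k-h,k}$. For $h\ge2$, the factors $V_i$ with $i\in I_{k-h}$ are $\cG_{k-2}$-measurable. Applying (\ref{sign}) to each $V_j$ with $j\in I_k$ gives $\ee|\ee(\Delta_{k-h,k}\mid\cG_{k-2})|\le Cq^2M^2\alpha_W(q)$. This implies (\ref{cond}), and the same bound for $|\ee\Delta_{k-h,k}|$.

By (\ref{trunc}), $Nq^2M^2\alpha_W(q)\le qM\cdot nM\alpha_W(q)=o(n)$. The variables $\Delta_{k-h,k}-\ee(\Delta_{k-h,k}\mid\cG_{k-3})$ are orthogonal when their indices $k$ differ by at least $3$, so their sum is $o_p(n)$ by (\ref{fourth}). This proves (\ref{diag}).

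\emph{Step 3: the invariance principle.} Let $B_k=\sum_{i\in I_k}V_i$. By (\ref{covs}), $\ee B_k^2=q(\Gamma(q)+o(1))$. So (\ref{diag}), with $h=0$ and $t_{ij}=1$, gives $s_n^{-2}\sum_{k\le Nt}B_k^2\topr t$. Write $B_k=d_k+e_k+f_k$, where
\[
d_k=B_k-\ee(B_k\mid\cG_{k-1}),\qquad f_k=\ee(B_k\mid\cG_{k-2}).
\]
For $j=(k-1)q+m\in I_k$, apply (\ref{coveta}) with $\xi=g(W_j)$ and $\xi'=\ee(V_j\mid\cG_{k-1})$. Since $\cov(\xi,\xi')=\|\xi'\|_2^2$, we get $\|\xi'\|_2\le\eta(m)$. Therefore
\[
\|e_k\|_2\le\|B_k-d_k\|_2\le\sum_{m=1}^q\eta(m)=o(\sqrt q).
\]
It follows that $s_n^{-2}\sum_{k\le Nt}d_k^2\topr t$. As $|d_k|\le4qM=o(s_n)$, McLeish's theorem applies to $d_k/s_n$.

The $e_k$ are martingale differences of total variance $o(n)$, so their partial sums are uniformly $o_p(\sqrt n)$. By (\ref{sign}) and (\ref{trunc}),
\begin{equation}\label{fk}
\sum_k\ee|f_k|\le8nM\alpha_W(q)=o(\sqrt n).
\end{equation}
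Finally, $\sum_{i\le nt}V_i$ and $\sum_{k\le Nt}B_k$ differ by at most $4qM$. Thus $V$ satisfies the invariance principle at scale $s_n$, and by (\ref{WV}) so does $W$.

\emph{Step 4: the quadratic form.} By (\ref{pert}) and (\ref{WV}), it suffices to prove (\ref{goal}) with $V$ in place of $W$. Take $t_{ij}=1\{|i-j|\le b\}$, so that
\[
n\langle V,V\rangle=\sum_k\Delta_{k,k}+2\sum_{h\ge1}\sum_{k>h}\Delta_{k-h,k}.
\]
Counting the pairs at each lag and using (\ref{covs}),
\[
\ee\Delta_{1,1}+2\ee\Delta_{1,2}=q\sum_{|m|\le b\wedge q}c_m'+O\Big(q\sum_{q<m<2q}|c_m'|\Big)=q\big(\Gamma(b\wedge q)+o(1)\big).
\]
Each single $\Delta_{l,k}$ is bounded by $4q^2M^2=o(n)$. By (\ref{diag}), the terms with $h\le1$ therefore contribute $n\Gamma(b\wedge q)+o_p(n)$.

Now consider $h\ge2$, and let $\ell=\lfloor b/q\rfloor$. The terms with $h\ge\ell+2$ vanish. Those with $h\in\{\ell,\ell+1\}$ contribute $o_p(n)$, by (\ref{diag}). For $h\le\ell-1$ we have $\Delta_{k-h,k}=B_{k-h}B_k$. What remains is thus $2\sum_kB_kH_k$, where $H_k=\sum_{h=2}^{\ell-1}B_{k-h}$ and $B_l=0$ for $l\le0$.

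The variable $H_k$ is $\cG_{k-2}$-measurable, and $\max_k|H_k|\le\omega(V)=o_p(s_n)$. By (\ref{fk}), $\sum_kf_kH_k=o_p(s_n^2)$. For $\varepsilon>0$, the terms of
\[
\sum_k(B_k-f_k)H_k1\{|H_k|\le\varepsilon s_n\}
\]
are orthogonal when their indices differ by at least $2$. This sum therefore has second moment at most $2\varepsilon^2s_n^2N\ee B_1^2\le C\varepsilon^2s_n^4$. Hence $\sum_kB_kH_k=o_p(s_n^2)$, which proves (\ref{goal}).
\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{main}}]
Assume (i), and let $\mu=0$ and $\sigma=1$. Theorem \ref{ergodic} gives the convergence of $\hat R_n$. By Theorem \ref{sampling}, (ii) follows once we show that $\Gamma(q)-\Gamma(b\wedge q)\to0$.

For $b<q$, let $F(u)$ be the number of $k$ with $b\le k<q$ and $u<a(k)$. For $1\le i\le q-b$, we have $F(u)\ge i$ exactly when $u<a(b+i-1)$. So, by (\ref{B}),
\[
\int_0^\infty F^r=\sum_{i=1}^{q-b}\big(i^r-(i-1)^r\big)a(b+i-1)\le r\sum_{b\le k<q}k^{r-1}a(k)\le C .
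\]
By (\ref{rio}) and H\"older's inequality,
\[
\sum_{b<k\le q}|c_k|\le4\int_0^{a(b)}FQ^2\le C\Big(\int_0^{a(b)}Q^{2+\delta}\Big)^{2/(2+\delta)}\to0 .
\]
This proves (ii).

Assume (ii). Independent fair signs belong to $\cP(\delta,a)$, so Theorem \ref{band}(ii) gives $b_n=o(n)$. The critical value tends to $z_{1-\alpha}$, and $T_n\tod N(0,1)$ when $\rho=0$. This proves (iii).

Assume (iii). Lemma \ref{rootn} and Theorem \ref{impossible}(i) give (\ref{A}), and Theorem \ref{band}(i) then gives (\ref{B}). These results are proved below, without using the present theorem.
\end{proof}

\section{Necessity of the conditions}

Multiplying $a$ by a positive constant affects neither (\ref{A}) nor (\ref{B}). In constructing counterexamples we may therefore assume that $a(1)\le1$, and it is enough to obtain $\alpha_X\le2a$.

\begin{proof}[{\sc Proof of Lemma \ref{poisson}}]
A point of rank $u$ covers a given site for exactly $L(u)$ values of $s$. The ranks of the points covering that site thus form a Poisson process of rate $1$. This shows that the owner exists, and proves (i). The construction is invariant under shifts, and the signs $\epsilon$ make $X_t$ symmetric.

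The expected number of points covering both $0$ and $k$ is $\int(1-k/L)_+\le a(k)$. Let $E$ be the event that there is no such point, so that $\pp(E^c)\le a(k)$. Given $E$, the sequences $\{X_t,\,t\le0\}$ and $\{X_t,\,t\ge k\}$ depend on disjoint parts of the Poisson process and are independent. For events $F$ and $G$ determined by these two sequences, conditioning on $1_E$ gives $|\cov(1_F,1_G)|\le\pp(E^c)/4+\pp(E)\pp(E^c)$. This proves (ii).

If the sites $0$ and $1$ have different owners, $X_0X_1$ has conditional mean zero. If they have a common owner of rank $u$, the conditional mean is $\vartheta(u)A(u)^2$. Points covering both sites have intensity $(1-1/L(u))\,du$. Such a point owns both sites when no point of smaller rank covers either, which has probability $e^{-\Lambda(u)}$. This proves (iii).

For (iv), condition on everything except the signs $\epsilon$ of the points of length one at even sites. The sum $\sum_{i\le m}X_iX_{i+1}$ is an affine function of these independent signs. If such a point owns an even site $t\in[2,m]$, its sign contributes $X_t^2(X_{t-1}+X_{t+1})^2$ to the conditional variance. With probability at least $e^{-3}$, no point of rank less than $a(1)$ covers $t-1$, $t$ or $t+1$. The three owners then have length one, and the contribution has mean at least $2$ given the positions of the points. Summing over $t$ proves (iv).
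\end{proof}

We shall twice use the following fact. Let $(u_i,v_i)$, $i\in[n]$, be a $K$-dependent sequence of centered, uniformly bounded random vectors, and let the weights $t_{ij}$ be deterministic and uniformly bounded. Then
\begin{equation}\label{kdep}
\ee\Big(\frac1n\sum_{i,j}t_{ij}u_iv_j\Big)^2\le C,\qquad \ee\,\omega(u)^2\le Cn,
\end{equation}
with $C$ depending only on $K$ and the bounds. Indeed, a term in the expanded square has mean zero unless each of its four indices is within $K$ of another, and there are $O(n^2)$ such terms. The second bound is Doob's inequality, applied along each residue class modulo $K+1$.

\begin{proof}[{\sc Proof of Lemma \ref{rootn}}]
It suffices to show that $\ee_{P_n}\phi_n\to1$ along any sequence of sample sizes and laws $P_n\in\cD_K$ with $\sqrt n\rho(P_n)\to\infty$. By Chebyshev's inequality, $\bar X_n=O_p(n^{-1/2})$, and so $\hat\sigma_n^2\ge1-\bar X_n^2\ge1/4$ with probability tending to $1$. The standardized data are then bounded by $4K$. Theorem \ref{array} applies to every array with this bound, and hence holds uniformly over such arrays. The critical value therefore tends to $z_{1-\alpha}$ in probability.

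The estimates (\ref{lin}) and (\ref{resid}) hold uniformly over $\cD_K$. They give $\hat\rho_n-\rho(P_n)=O_p(n^{-1/2})$ and $|\hat W-W|_1=O_p(\sqrt n)$. By (\ref{kdep}) and (\ref{pert}), $\hat\Gamma_n=O_p(1)$. Thus $T_n\to+\infty$ in probability.
\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{impossible}}]
(i) Let $p=4+2\delta$, $u_0=a(1)$, $k_0=2$ and $A_0=1$. We choose integers $k_1<k_2<\cdots$, all larger than $2$, and put
\[
u_j=a(k_j),\qquad A_j=(2^{-j}/u_j)^{1/p},\qquad K_j=\big\lceil\max\{k_i,A_i:0\le i<j\}\big\rceil .
\]
Note that $K_j$ is determined before $k_j$ is chosen. We require
\begin{equation}\label{choice}
u_j\le\frac{u_{j-1}}2,\qquad A_j^2u_j\le\frac{2^{-j}u_0}{30},\qquad k_jA_j^4u_j\ge16\,jK_j^4\,h(K_j,1/j)^2 .
\end{equation}
The first two conditions hold for all large $k_j$. Since (\ref{A}) fails, $k_jA_j^4u_j=2^{-4j/p}k_ja(k_j)^{1/r}$ is unbounded as a function of $k_j$, so the third can be met as well. Also $u_j\le2^{-j}$, whence $A_j\ge1$.

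On $[u_{j+1},u_j)$, for $j\ge0$, let $L=k_j$ and $A=A_j$. On $[u_0,\infty)$, let $L=A=1$. Let $\vartheta=-1$ on $(0,u_1)$ and $\vartheta=\vartheta_0$ elsewhere. In Lemma \ref{poisson}(iii), the ranks below $u_1$ contribute a negative amount of absolute value at most $\sum_{j\ge1}A_j^2u_j\le u_0/30$. The coefficient of $\vartheta_0$ is at least $u_0/(4e^2)>u_0/30$. Hence some $\vartheta_0\in[0,1]$ gives $\rho=0$. We have $\ee|X_0|^p\le1+\sum_{j\ge1}2^{-j}$, so by Lemma \ref{poisson} this law belongs to the class.

Let $X^{(j)}$ be the sequence obtained after deleting all points of rank less than $u_j$. Its law belongs to $\cD_{K_j}$. The computation in Lemma \ref{poisson}(iii), together with $\rho=0$, gives
\[
\ee[X_0^{(j)}X_1^{(j)}]=e^{\Lambda(u_j)}\int_{u_j}^\infty\vartheta A^2\Big(1-\frac1L\Big)e^{-\Lambda}
=e^{\Lambda(u_j)}\int_0^{u_j}A^2\Big(1-\frac1L\Big)e^{-\Lambda}\ge\frac{A_j^2u_j}4 .
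\]
The autocorrelation $\rho^{(j)}$ of $X^{(j)}$ is therefore at least $A_j^2u_j/(4K_j^2)$. Let $n_j=\lceil k_j/(ju_j)\rceil$, which tends to infinity. By (\ref{choice}), $\sqrt{n_j}\rho^{(j)}\ge h(K_j,1/j)$, so $\ee\psi_{n_j}(X^{(j)})\ge1-1/j$.

The sequences $X$ and $X^{(j)}$ agree on $[n_j]$ unless a deleted point covers one of these sites. This has probability at most
\[
\int_0^{u_j}\frac{n_j+L-1}{L}\,du\le u_j+\frac1j .
\]
Thus $\ee\psi_{n_j}(X)\ge1-2/j-u_j\to1$.

(ii) Repeat the construction with the given $p$, with $u_0=1$, and with $k_j=2$ for all $j$, now choosing $u_j$ freely. Since $2<p<4$, we have $A_j^2u_j\to0$ and $A_j^4u_j\to\infty$ as $u_j\to0$, so (\ref{choice}) can be met. No point covers more than two sites, so the sequence is $1$-dependent. The remaining estimates are unchanged.
\end{proof}

\begin{proof}[{\sc Proof of Theorem \ref{band}}]
(i) Use (\ref{constr}) with $\vartheta=0$ and $L(u)=\min\{k\ge1:a(k)\le u\}$, so that $L(u)>k$ exactly when $u<a(k)$. If $\int A^{4+2\delta}e^{-u}du<\infty$, Lemma \ref{poisson} shows that the law belongs to the class and has $\rho=0$. By Theorem \ref{ergodic}, the critical value tends to $z_{1-\alpha}>0$.

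Given the positions of the points, $W_0W_k=X_0X_1X_kX_{k+1}$ is a positive multiple of a monomial in independent fair signs, so its conditional mean is nonnegative. It equals $A(u)^4$ when one point of rank $u$ owns $0$, $1$, $k$ and $k+1$. Arguing as for Lemma \ref{poisson}(iii),
\begin{equation}\label{lower}
c_k\ge\int_0^\infty A^4\Big(1-\frac{k+1}L\Big)_+e^{-4u}\,du>0,\qquad k\ge0 .
\end{equation}

Suppose first that $b_n$ equals a constant $b$ along a subsequence, and take $A=1$. Then $\Gamma(b)<\Gamma(\infty)<\infty$, by (\ref{lower}), (\ref{rio}) and (\ref{A}). By Theorem \ref{sampling}, $T_n\tod N(0,\Gamma(\infty)/\Gamma(b))$ along the subsequence. The limiting rejection probability exceeds $\alpha$.

Otherwise $b_n\to\infty$, and the sum in (\ref{B}) tends to infinity along a subsequence. We restrict $n$ to this subsequence, on which we may assume $b_n<q_n$. Let
\[
f_n(u)=(L(u)\wedge q_n)1\{u<a(b_n)\},\qquad \lambda_n=\int f_n^r\ge\sum_{b_n\le k<q_n}\big((k+1)^r-k^r\big)a(k)\to\infty .
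\]
Fix $\kappa$ with $1/(2+\delta)<\kappa<1/2$, and put $g_n=\lambda_n^{-\kappa}f_n^{1/\delta}$. Then
\[
\int g_n^{2+\delta}=\lambda_n^{1-\kappa(2+\delta)}\to0,\qquad \int g_n^2f_n=\lambda_n^{1-2\kappa}\to\infty .
\]
Choose $n_1<n_2<\cdots$ inductively so that $b_{n_j}$ increases and
\[
\int g_{n_j}^{2+\delta}\le2^{-j},\qquad \int g_{n_j}^2f_{n_j}\ge jG_j^2,\qquad\text{where }G_j=1\vee\max_{i<j}\|g_{n_i}\|_\infty .
\]
Set $A^2=1\vee\sup_jg_{n_j}$. This is finite at every $u>0$, and $\int A^{4+2\delta}e^{-u}du\le2$.

Take $n=n_j$. For $u<a(b)$ we have $u<1$ and $f_n(u)\ge2$, and therefore $\sum_{k=0}^q(1-(k+1)/L(u))_+\ge(f_n(u)-1)/2\ge f_n(u)/4$. By (\ref{lower}),
\[
\sigma^4\Gamma(q)\ge\tfrac14e^{-4}jG_j^2 .
\]
On the other hand, $A^2\le G_j$ on $[a(b),\infty)$, so $\pp(|W_0|>G_j)\le2a(b)$. By (\ref{rio}), H\"older's inequality and (\ref{A}),
\[
c_k\le4G_j^2\alpha_W(k)+4\int_0^{2a(b)}Q_{W_0}^2\le4G_j^2\alpha_W(k)+\frac Cb .
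\]
As $\sum_k\alpha_W(k)<\infty$, this gives $\Gamma(b)\le CG_j^2$, with $C$ independent of $j$. Thus $\Gamma(b)/\Gamma(q)\to0$ along $\{n_j\}$. By Theorem \ref{sampling}, $\hat\gamma_n^2/\Gamma(q)\topr0$ along this subsequence, while $\sqrt{n/\Gamma(q)}\,\hat\rho_n\tod N(0,1)$. Hence $\ee\phi_{n_j}\to1/2>\alpha$.

(ii) Pass to a subsequence along which $(b_n/n)\wedge1\to\beta\in(0,1]$. The $W_i=X_iX_{i+1}$ are independent fair signs. Let $\bar W$ be their average over $[n]$, and put
\[
u_i=W_i-\bar W,\qquad u_i'=X_i+X_{i+1},\qquad G_n=\langle u,u\rangle .
\]
Since $\hat\sigma_n^2=1-\bar X_n^2$, (\ref{lin}) gives $\hat\rho_n=\bar W+O_p(1/n)$. Expanding $Y_i-\hat\rho_nZ_i$, we find that $\hat W=u-\bar X_nu'+v$ with $|v|_1=O_p(1)$. Each of $G_n$, $\langle u,u'\rangle$ and $\langle u',u'\rangle$ is a form in the $W_i$ and $u_i'$ of the kind bounded in (\ref{kdep}). With (\ref{pert}), this gives $\ee G_n^2\le C$ and $\hat\Gamma_n=G_n+o_p(1)$.

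As $\sum_iu_i=0$, we have $G_n=-n^{-1}\sum_{|i-j|>b}u_iu_j$. By exchangeability, $\ee(u_iu_j\mid\bar W)=-(1-\bar W^2)/(n-1)$ for $i\ne j$. Hence $\ee[n\bar W^2G_n]\to(1-\beta)^2$. Along a further subsequence, $(\sqrt n\bar W,G_n)\tod(\xi,G)$ with $\xi\sim N(0,1)$. All moments of $\sqrt n\bar W$ are bounded, so uniform integrability gives $\ee[\xi^2G]=(1-\beta)^2$.

Suppose that $T_n\tod N(0,1)$. Tightness forces $G>0$ almost surely, and then $\xi/\sqrt G\sim N(0,1)$. By the Cauchy--Schwarz inequality,
\[
1=(\ee\xi^2)^2\le\ee[\xi^2G]\,\ee[\xi^2/G]=(1-\beta)^2<1,
\]
which is a contradiction.
\end{proof}

\end{document}
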